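# Continuous crossover and critical exponents of two-dimensional long-range percolation near σ = 43/24

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-dimensional bond percolation with bond probabilities $K/r^{2+\sigma}$ by conformal perturbation theory around the short-range fixed point, and compute the two universal constants that govern the crossover at leading order. The thermal constant is obtained in closed form. The magnetic constant is obtained from a rapidly converging series and is positive, so the crossover is continuous and lies at $\sigma=43/24$. Just below this point, $1/\nu\simeq 3/4-0.538(4)\,(43/24-\sigma)$. At the point itself, the critical connectivity is $0.707(5)\,r^{-5/24}/(K_c\ln r)$, and the correlation length diverges as $|t|^{-4/3}\,|\ln|t||^{0.717(5)}$. The resulting slow flow explains the jump at $\sigma=2$ reported in recent simulations as a finite-size effect.

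## I. Introduction

Couplings that decay as $r^{-(d+\sigma)}$ change the universality class of a transition when $\sigma$ is small enough. Fisher, Ma and Nickel placed the boundary between long-range (LR) and short-range (SR) behavior at $\sigma_*=2$ [1]. Sak moved it to $2-\eta_{\rm SR}$, with $\eta=\max(2-\sigma,\eta_{\rm SR})$ [2]. For two-dimensional (2D) percolation, Sak's value is $43/24$.

Simulations of this model disagree on the boundary [3,4]. The largest ones, by Liu, Xiao, Fan and Deng [5], reach $L=16384$ and give $\eta=0.224(2)$ at $\sigma=2$, above the SR value $5/24$. These authors conclude that $\sigma_*=2$ and that the universal quantities jump there. A sequel [6] and a $6-\epsilon$ expansion [7] argue for the same picture. Hutchcroft has proved that $\eta\ge2-\sigma$ in a spatially averaged sense, with equality for $\sigma<1$ [8], but this does not locate the crossover.

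For spin models the crossover has a quantitative theory. Brézin, Parisi and Ricci-Tersenghi described the slow drift near Sak's point and the logarithm in the correlation function, and compared them with percolation data [9]. Behan, Rastelli, Rychkov and Zan expanded the LR Ising exponents around that point [10]. Their method has since been extended to unitary minimal models [11] and to higher order [12].

To our knowledge, the coefficients of this expansion have not been computed for percolation. Its central charge vanishes, its operator-product coefficients diverge, and its spin field obeys no null-vector equation. Even the sign of the leading coefficient is not automatic, since it is negative in one family of models in Ref. [11]. A negative sign would allow a discontinuous crossover above Sak's point, which is the kind of scenario proposed in Ref. [5].

In this work, we compute these coefficients. The method and the form of the flow are those of Refs. [2,9,10]. The new results are the sign and value of the flow coefficient, an exact thermal coefficient, and the exponents and amplitudes that follow from them. The derivation is field-theoretical and is not a mathematical proof. Its inputs are listed in Sec. II. No simulations were performed, and all Monte Carlo numbers are quoted from Refs. [5,6].

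Section II defines the model, and Sec. III sets up the expansion. Section IV derives the results and compares them with the published data. Section V concludes.

## II. Long-Range Percolation Model

Two sites of the square lattice at distance $r$ are joined, independently of all other pairs, with probability
$$p(r)=K\,r^{-2-\sigma}.\tag{1}$$
We write $K_c$ for the threshold, $t=K/K_c-1$, and $\tau(r)$ for the critical probability that two sites at distance $r$ are connected.

The model is the $Q\to1$ limit of a Potts model with weight $\exp[\sum_{x<y}\lambda(|x-y|)\,\delta_{s_xs_y}]$, where $1-e^{-\lambda}=p$. For long bonds, $\lambda\simeq p$.

Set $Q=4\cos^2(\pi/\mu)$, so that $\mu=3/2$ is percolation and $\mu=4/3$ is the Ising model. The SR critical point is a conformal field theory with spin field $\phi$, energy field $E$ and second energy field $E'$. Its central charge and chiral weights are [13]
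$$c=\frac{(3\mu-2)(3-2\mu)}{\mu},\quad h_\phi=\frac{(2-\mu)(3\mu-2)}{16\mu},\quad h_E=\frac{3\mu-2}{4},\quad h_{E'}=2\mu-1.\tag{2}$$
At $Q=1$ they equal $0$, $5/96$, $5/8$ and $2$. Near this point,
$$Q-1=\kappa\,\delta+O(\delta^2),\qquad \delta\equiv\tfrac32-\mu,\qquad \kappa=\frac{8\pi}{3\sqrt3}.\tag{3}$$

We use three standard inputs.

1. Where the tail is weak, the critical model is this conformal theory perturbed by the tail. The only relevant local perturbation allowed by the symmetries is $E$. This is ordinary SR universality.
2. The field $E$ has a null vector at level two. The permutation-invariant fields in $\phi\times\phi$ are the identity, $E$, $E'$, higher degenerate fields, and fields that create at least four clusters [14]. At $Q=1$ the last two groups have dimensions at least $33/4$ and $21/4$, respectively.
3. In perturbation theory, power divergences shift $K_c$ and the field normalizations, while logarithms are resummed by the renormalization group [10]. The limit $Q\to1$ is taken last.

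## III. Perturbation Theory and Observables

### A. Running coupling

The strength of the tail at scale $r$ is measured by
$$u(r)=K_c\,r^{2-\sigma}\,\tau(r).\tag{4}$$
To see this, note that an open bond lies on a cycle only if the other bonds connect its ends. That event is independent of the bond and has probability at most $\tau$. On an $L\times L$ torus, the mean number of bonds that are longer than $R$ and lie on a cycle is therefore at most
$$\tfrac12L^2\sum_{|x|>R}p(x)\tau(x)\simeq\pi L^2\int_R dr\,u(r)\,r^{-3}.$$
If $u\to0$, wrapping cycles contain no bond of macroscopic length.

With $\eta_{\rm eff}=-d\ln\tau/d\ln r$, Eq. (4) gives the identity
$$\frac{d\ln u}{d\ln r}=2-\sigma-\eta_{\rm eff}.\tag{5}$$
A fixed point with $u\neq0$ must therefore have $\eta=2-\sigma$. All estimates in Ref. [5] satisfy $\eta>2-\sigma$. They thus show $u$ decreasing with scale, which justifies an expansion in $u$.

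### B. Shift of a scaling dimension

Let $B(x,y)=\delta_{s_xs_y}-1/Q$, so that $\langle B\rangle=(1-1/Q)\tau$. For a scalar primary $O$ of the SR theory, define
$$g_O(z)=\frac{\langle O(\infty)\,B(1,1-z)\,O(0)\rangle}{\langle O(\infty)O(0)\rangle\,\langle B(1,1-z)\rangle}.\tag{6}$$
At $\sigma=2-\eta_{\rm SR}$, $u$ is constant to lowest order. The tail then changes $\ln\langle O(R)O(0)\rangle$ by
$$\frac u2\Big(1-\frac1Q\Big)\int\frac{d^2x\,d^2y}{|x-y|^4}\,(g_O-1).$$
Put $y=x(1-z)$. The region where $x$ and $y$ both approach $0$ gives $2\pi J_O\ln R$ in the integral, where
$$J_O={\rm f.p.}\!\int\frac{d^2z}{|z|^4}\,[g_O(z)-1].\tag{7}$$
The region where both approach $R$ gives the same. The scaling dimension therefore becomes
$$\Delta_O(u)=2h_O-\pi\Big(1-\frac1Q\Big)J_O\,u.\tag{8}$$

The finite part (f.p.) is defined by removing a small disk around $z=0$ and dropping negative powers of its radius. These powers come from exchange of the identity and of $E$, and the latter is the shift of $K_c$. The stress-tensor term vanishes on angular integration. The constant $-1$ has zero finite part in every coordinate used below, so we omit it.

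For $O=\phi$, the two-point function is itself proportional to $\langle B\rangle$. Averaging over cluster colors gives
$$g_\phi=\frac{P_{aaaa}+P_{aabb}}{\tau\tau}+\frac{\mathcal G}{Q-1},\qquad \mathcal G=\frac{P_{abab}+P_{abba}}{\tau\tau}.\tag{9}$$
Here the $P$'s are four-point connectivities, with equal letters marking points in the same cluster. The first two points are the ends of the bond. At $Q=1$ only $\mathcal G$ survives in Eq. (8), which becomes Russo's formula: a new bond matters only if it joins the two distinct clusters of the probe points.

### C. Correlators with two energy fields

Write $\gamma(x)=\Gamma(x)/\Gamma(1-x)$. We use the complex beta integral [13],
$$\int d^2w\,|w|^{2m-2}|1-w|^{2n-2}=\pi\,\gamma(m)\gamma(n)\gamma(1-m-n),\tag{10}$$
continued analytically in $m$ and $n$.

The null vector of $E$ gives a second-order equation for $\langle OOEE\rangle/(\langle OO\rangle\langle EE\rangle)$. Exchanging the two $O$'s leaves
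$$v=-\frac{z^2}{4(1-z)}$$
invariant, and in this variable the equation is hypergeometric. Its exponents are as follows.

- At $v=0$ they are $0$ and $\mu-\frac12$, from the identity and $E'$.
- At $v=1$ they are $0$ and $\frac12$, because $z=2$ is a regular point.
- At $v=\infty$ they are $\alpha$ and $\beta$, from the two fields in $O\times E$.

The parameters are
$$\alpha=\tfrac{1-\mu}2-P,\qquad\beta=\tfrac{1-\mu}2+P,\qquad\zeta=\tfrac32-\mu,\tag{11}$$
with $P=\mu/4$ for $O=\phi$ and $P=\mu-\frac12$ for $O=E$. The single-valued solution that starts as $|{}_2F_1(\alpha,\beta;\zeta;v)|^2$ is
$$\Phi(\alpha,\beta;\zeta;v)=\frac{\int d^2w\,|w|^{2\beta-2}|1-w|^{2\zeta-2\beta-2}|1-vw|^{-2\alpha}}{\pi\gamma(\beta)\gamma(\zeta-\beta)\gamma(1-\zeta)}.\tag{12}$$
In particular, $g_E=\Phi$ with $P=\mu/4$.

Equation (12) also fixes the operator-product coefficients. Applying Eq. (10) at large $v$ gives
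$$C_{\phi\phi E}^2=4^{-2h_E}\frac{\gamma(\mu/2)\,\gamma(\zeta)}{\gamma(\frac12-\frac\mu4)\,\gamma(1-\frac\mu4)}.\tag{13}$$
At small $v$, the region $w\sim1/v$ gives
$$C_{OOE'}C_{EEE'}=2^{4-8\mu}\frac{\gamma(\zeta)\gamma(\zeta-1)}{\gamma(2\alpha)\gamma(2\beta)},$$
where we used $\gamma(x)\gamma(x+\frac12)=2^{1-4x}\gamma(2x)$. Combining the cases $O=\phi$ and $O=E$,
$$C_{\phi\phi E'}^2=2^{4-8\mu}\,\gamma(\zeta)\gamma(\zeta-1)\,\gamma(2-3\mu)\,\gamma(\mu)\,\gamma(\tfrac{3\mu}2)^2\gamma(\tfrac\mu2)^2.\tag{14}$$

## IV. Results

Let $\varepsilon=43/24-\sigma$. Equations (5) and (8) give the effective exponents and the flow,
$$\eta_{\rm eff}=\frac5{24}+bu,\qquad y_{t,\rm eff}=\frac34-b_tu,\qquad\frac{du}{d\ln r}=\varepsilon u-bu^2,\tag{15}$$
where $b=-2\pi\lim(Q-1)J_\phi$ and $b_t=-\pi\lim(Q-1)J_E$. Corrections to the exponents are of order $u^2$ and $\varepsilon u$. We show below that
$$\boxed{\;b_t=\frac{\pi^3}{3072\sqrt3}\left[\frac{\Gamma(\frac18)\Gamma(\frac38)}{\Gamma(\frac58)\Gamma(\frac78)}\right]^2=0.76064,\qquad b=1.415(10).\;}\tag{16}$$
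The error on $b$ is an estimate of the truncation error of a series. The ratio $k=b_t/b=0.538(4)$ controls the thermal behavior. Table I summarizes the consequences.

**Table I.** Asymptotic behavior near the crossover. The last row holds to leading order in $\varepsilon$.

| Regime | $\tau(r)$ | $1/\nu$ | Leading correction |
|---|---|---|---|
| $\sigma>43/24$ | $\propto r^{-5/24}$ | $3/4$ | $L^{-(\sigma-43/24)}$, for $\sigma$ not too large |
| $\sigma=43/24$ | $r^{-5/24}/(bK_c\ln r)$ | $3/4$, with logarithms | $1/\ln L$ |
| $\sigma<43/24$ | $\varepsilon\,r^{\sigma-2}/(bK_c)$ | $3/4-k\varepsilon$ | $L^{-\varepsilon}$ |

### A. Thermal critical exponent

The map $z\mapsto v$ is two-to-one, and $d^2v\,|v|^{-3}|1-v|^{-1}=16\,d^2z/|z|^4$. Hence
$$J_E=\frac18\,{\rm f.p.}\!\int d^2v\,|v|^{-3}\,|1-v|^{-1}\,\Phi(\alpha,\beta;\zeta;v).\tag{17}$$

Since $\zeta-\alpha-\beta=\frac12$, Euler's transformation absorbs the factor $|1-v|^{-1}$:
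$$|1-v|^{-1}\Phi(\alpha,\beta;\zeta;v)=\Phi(\alpha',\beta';\zeta;v),$$
with $\alpha'=\zeta-\alpha=1-\frac\mu4$ and $\beta'=\zeta-\beta=1-\frac{3\mu}4$.

What remains is a Mellin transform. Insert Eq. (12), rescale $v\to v/w$, and use Eq. (10) twice:
$$\int d^2v\,|v|^{2s-2}\Phi(\alpha',\beta';\zeta;v)=\pi\,\frac{\gamma(s)\gamma(\alpha'-s)\gamma(\beta'-s)\gamma(\zeta)}{\gamma(\alpha')\gamma(\beta')\gamma(\zeta-s)}.\tag{18}$$
Continuing to $s=-\frac12$ gives the finite part. With $\gamma(-\frac12)=-4$, we obtain for the Potts model
$$J_E=-\frac\pi2\,\frac{\gamma(\frac32-\frac\mu4)\,\gamma(\frac32-\frac{3\mu}4)\,\gamma(\frac32-\mu)}{\gamma(1-\frac\mu4)\,\gamma(1-\frac{3\mu}4)\,\gamma(2-\mu)}.\tag{19}$$

At $\mu=4/3$ the factor $1/\gamma(1-\frac{3\mu}4)$ vanishes. This reproduces the known absence of a first-order thermal shift in the 2D Ising model [10].

As $\mu\to3/2$, we have $\gamma(\frac32-\mu)\simeq1/\delta$, and this pole cancels the factor $Q-1$ in Eq. (8). Using $\gamma(1-x)=1/\gamma(x)$ and $\gamma(\frac98)=-\gamma(\frac18)/64$,
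$$b_t=\frac{\pi^2\kappa}{2}\left[\frac{\gamma(\frac18)\gamma(\frac38)}{64}\right]^2,$$
which is Eq. (16).

### B. Anomalous dimension

We expand $g_\phi$ in Virasoro blocks $\mathcal F_h$ and integrate term by term. The radial coordinate $z=4\rho/(1+\rho)^2$ [15] maps the cut plane onto the unit disk, and
$$\frac{d^2z}{|z|^4}=\frac{|1-\rho^2|^2}{16|\rho|^4}\,d^2\rho.$$
Write $\mathcal F_h=(4\rho)^h\sum_nf_n\rho^{2n}$, with $f_0=1$ and $f_{-1}=0$. Angular integration leaves a sum of squares:
$$W_h\equiv{\rm f.p.}\!\int\frac{d^2z}{|z|^4}|\mathcal F_h|^2=\frac\pi8\,16^h\sum_{n\ge0}\frac{(f_n-f_{n-1})^2}{2h+4n-2}.\tag{20}$$

By input 2,
$$J_\phi=W_0+C^2_{\phi\phi E}W_{h_E}+C^2_{\phi\phi E'}W_{h_{E'}}+\dots,\tag{21}$$
where the omitted fields have dimension at least $21/4$. The standard low-level coefficients are [13,15]
$$f_1(h)=\frac h{2h+1}+\frac{32\left[h_\phi+\frac{h(h-1)}{4h+2}\right]^2}{c+\frac{2h(8h-5)}{2h+1}},\tag{22}$$
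$$\mathcal F_0=1+16T\rho^2(1+\tilde f\rho^2+\dots),\qquad T=\frac{2h_\phi^2}{c},\qquad\tilde f=\frac25+\frac{16(h_\phi+\frac15)^2}{c+\frac{22}5}.\tag{23}$$
We keep these terms and estimate the remainder in Appendix B.

*Energy field.* The null vector decouples, which removes the second term of Eq. (22). Thus $f_1=5/18$ at $Q=1$. Equation (13) gives
$$a_E\equiv\lim\,(Q-1)C^2_{\phi\phi E}=\frac{\pi}{3\sqrt3\,\gamma(\frac14)^2}=0.069068.$$
The contribution to $(Q-1)J_\phi$ is
$$\frac\pi8\,2^{5/2}a_E\left(-\frac43+\frac{13}{81}\right)=-0.17995.\tag{24}$$

*Identity and $E'$.* Each has a double pole at $c=0$, so they must be combined. Equation (20) gives
$$W_0=\frac\pi8\left(-16T+256T^2S\right),\qquad S=\frac12+\frac{(1-\tilde f)^2}6,$$
$$W_{h_{E'}}=\frac\pi8\,16^{h_{E'}}S',\qquad S'=\frac1{2h_{E'}-2}+\frac{[1-f_1(h_{E'})]^2}{2h_{E'}+2}.$$
Appendix A shows that $16T\simeq5/(192\delta)$ and $S\to0.52268$, and that to first order in $\delta$,
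$$16^{h_{E'}}C^2_{\phi\phi E'}=-256T^2(1-\Lambda\delta),\qquad\Lambda=\tfrac{58}3-16\ln2,\qquad S'-S=1.0664\,\delta.\tag{25}$$
The double poles cancel. The contribution to $(Q-1)J_\phi$ is
$$\frac{\pi\kappa}8\left[-\frac5{192}+\Big(\frac5{192}\Big)^2(\Lambda S-1.0664)\right]=-0.04529.\tag{26}$$

Adding Eqs. (24) and (26) gives $\lim(Q-1)J_\phi=-0.2252$, and hence $b=1.415$. The estimated remainder is below one percent of this value, so it cannot affect the sign.

### C. Crossover point and logarithmic corrections

With $u_0$ the coupling at the lattice scale, Eq. (15) integrates to
$$\frac1{bu(L)}=\frac{L^{-\varepsilon}}{bu_0}+\frac{1-L^{-\varepsilon}}{\varepsilon}.\tag{27}$$
Because $b>0$, there are three cases.

- For $\sigma>43/24$, $u$ decays as $L^{-(\sigma-43/24)}$ and all exponents take their SR values. Nothing happens at $\sigma=2$.
- For $\sigma<43/24$, the flow reaches a stable fixed point $u_*=\varepsilon/b$, which merges with the SR one as $\varepsilon\to0$. There,
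$$\eta=2-\sigma,\qquad\frac1\nu=\frac34-0.538(4)\,\varepsilon+O(\varepsilon^2).\tag{28}$$
- For $\sigma=43/24$, the tail is marginally irrelevant, with $u\simeq1/(b\ln L)$.

In the marginal case, Eq. (4) gives a universal amplitude relation,
$$\lim_{r\to\infty}K_c\,r^{5/24}\,\tau(r)\ln r=\frac1b=0.707(5).\tag{29}$$
The thermal field obeys $d\ln t/d\ln L=\frac34-k/\ln L$, so it grows as $tL^{3/4}(\ln L)^{-k}$. Setting this to unity determines the correlation length $\xi$. The susceptibility is $\chi\sim\xi^2\tau(\xi)$, and the order parameter is $P_\infty\sim\tau(\xi)^{1/2}$. Therefore
$$\xi\sim|t|^{-4/3}\,|\ln|t||^{4k/3},\qquad\chi\sim|t|^{-43/18}\,|\ln|t||^{43k/18-1},\qquad P_\infty\sim t^{5/36}\,|\ln t|^{-1/2-5k/36}.\tag{30}$$
The three logarithmic exponents are $0.717(5)$, $0.28(1)$ and $-0.575(1)$.

### D. Comparison with simulations

Eliminating $u$ from Eq. (15) gives a relation with no free parameter,
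$$y_{t,\rm eff}=\tfrac34-k\,x,\qquad x\equiv\eta_{\rm eff}-\tfrac5{24}.\tag{31}$$
Table II compares Eqs. (27) and (31) with the most recent estimates [6]. We treat the fitted exponents as effective values at $L=16384$. This is approximate, because those fits also contain correction terms.

For $\eta$ we use a single constant for all rows, $1/(bu_0)=5.3$, fixed by the row $\sigma=43/24$. Since $K_c\approx0.26$ there, this corresponds to $\tau\approx0.5$ at the lattice scale, which is a natural value.

**Table II.** Monte Carlo (MC) exponents from Ref. [6] and the first-order predictions. Equation (31) is evaluated with the measured $\eta$.

| $\sigma$ | $\eta$, MC | $\eta$, Eq. (27) | $y_t$, MC | $y_t$, Eq. (31) | Residual in $y_t$ | $2x^2$ |
|---|---|---|---|---|---|---|
| 11/5 | 0.210(2) | 0.211 | 0.750(1) | 0.749 | 0.001(2) | 0.000 |
| 2 | 0.223(2) | 0.222 | 0.745(2) | 0.742 | 0.003(2) | 0.000 |
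| 15/8 | 0.245(2) | 0.246 | 0.736(2) | 0.730 | 0.006(2) | 0.003 |
| 43/24 | 0.275(2) | input | 0.725(3) | 0.714 | 0.011(3) | 0.009 |
| 19/11 | 0.311(3) | 0.308 | 0.716(1) | 0.695 | 0.021(2) | 0.021 |
| 5/3 | 0.353(3) | 0.347 | 0.712(1) | 0.672 | 0.040(2) | 0.042 |

The five predicted values of $\eta$ lie within two error bars of the data. The residual in $y_t$ follows $2x^2$, where the coefficient 2 is read from the data and is not computed. A purely quadratic residual is what one expects if the linear coefficient is correct. At $\sigma=3/2$ first order no longer suffices: Eq. (27) gives $0.491$, against the measured $0.504(3)$.

The reported jump is thus reproduced by a function that is smooth in $\sigma$. At $\sigma=2$ the deviation decays only as $L^{-5/24}$, so halving it requires a 28-fold increase in $L$.

### E. Dimensionless quantities

A dimensionless observable $X$ on the torus behaves as $X_{\rm SR}+a_Xu(L)$ to leading order. We have not computed the $a_X$. However, this form requires $(X-X_{\rm SR})/x$ to be independent of $\sigma$. The values in Ref. [5] for the critical polynomial $R_p$ and the Binder ratio $Q_m$, with that paper's $\eta$, give:

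| $\sigma$ | 2 | 15/8 | 43/24 |
|---|---|---|---|
| $R_p/x$ | −1.5(3) | −1.9(2) | −2.0(1) |
| $(Q_m-Q_m^{\rm SR})/x$ | −0.60(15) | −0.72(8) | −0.68(6) |

Both rows are consistent with a constant. The fits of $R_p$ in Ref. [5] use leading correction exponents near $0.31$, $0.24$ and $0.20$. Equation (27) gives the smaller values $5/24$, $1/12$ and $0$. The slowest term is absent from those fits, so it is largely absorbed into the extrapolated constant.

## V. Conclusion

We have computed the leading-order theory of the LR–SR crossover in 2D percolation. The flow coefficient $b$ is positive, so the LR fixed point joins the SR one continuously at $\sigma=43/24$. Together with the closed form for $b_t$, this gives the initial slope of $1/\nu$ in the LR regime, the critical amplitude, and the logarithmic exponents at the marginal point. The deviations measured for $43/24\le\sigma\le2$ have the size and the mutual ratios that this flow predicts.

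The results rest on the inputs of Sec. II, and the remainder in $b$ is estimated rather than bounded. Second-order terms, the amplitudes $a_X$ and the shortest-path exponent remain to be calculated.

Existing raw data allow a further test. Integrating Eq. (31) shows that the width of the critical window, multiplied by $L^{3/4}$, is proportional to $[\chi(L)\,L^{-43/24}]^{-k}$ at small $u$ and $\varepsilon$.

## Appendix A: The limit Q → 1

To first order in $\delta$, Eq. (2) gives
$$c=\tfrac{10}3\delta\left(1-\tfrac8{15}\delta\right),\qquad h_\phi=\tfrac5{96}\left(1+\tfrac{22}{15}\delta\right),\qquad h_{E'}=2-2\delta,$$
so that
$$T=\frac{T_0}\delta\left(1+\tfrac{52}{15}\delta\right),\qquad T_0=\frac5{3072}.$$

To expand Eq. (14), use $\gamma(x+1)=-x^2\gamma(x)$ and $\gamma(\delta)\simeq\delta^{-1}(1-2\gamma_0\delta)$, where $\gamma_0$ is Euler's constant. The logarithmic derivative $\Psi=\gamma'/\gamma$ satisfies
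$$\Psi(x+1)=\Psi(x)+\tfrac2x,\qquad\Psi(1-x)=\Psi(x),\qquad\Psi(\tfrac12)=-2\gamma_0-4\ln2,\qquad\Psi(\tfrac14)=-2\gamma_0-6\ln2.$$
The leading term of Eq. (14) is $-T_0^2/\delta^2$. Its relative correction is $\delta$ times
$$8\ln2-4\gamma_0+2+3\Psi(-\tfrac52)-\Psi(\tfrac32)-3\Psi(\tfrac94)-\Psi(\tfrac34)=24\ln2-\tfrac{62}5.$$
Since $16^{h_{E'}}=256(1-8\delta\ln2)$, we obtain
$$\Lambda=\tfrac{62}5+\tfrac{104}{15}-16\ln2=8.2430.$$

At $\delta=0$, Eqs. (22) and (23) coincide: $f_1(2)=\tilde f=0.63108$. Differentiating them gives $f_1(h_{E'})-\tilde f=-0.41681\,\delta$. Hence $S=0.52268$, and
$$\frac{S'-S}\delta=1+\frac{0.36892\times0.41681}3+\frac{0.36892^2}9=1.0664.$$

## Appendix B: Reliability of the truncation

*Ising model.* At $\mu=4/3$ we have $C^2_{\phi\phi E}=1/4$, $C_{\phi\phi E'}=0$, $T=1/64$, $\tilde f=5/8$ and $f_1(h_E)=1/4$. The same truncation gives
$$J_\phi=\frac\pi8\left[-\frac14+\frac1{16}\Big(\frac12+\frac3{128}\Big)-\frac{13}{16}\right],\qquad b=-\pi J_\phi=1.270.$$
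The known value is $1.268404$ [10]. This also checks the normalization of Eq. (8).

*Higher descendants.* At $c=0$, Zamolodchikov's recursion in the elliptic nome $q$ [16] gives
$$\mathcal F_h=\frac{(16q)^{h+1/24}}{z^{1/24}(1-z)^{7/48}\,\theta_3(q)^{4/3}}\left[1-\frac{5q^2}{36h}\Big(1-\frac{5q^2}{72}\Big)-\frac{135\,q^4}{224(h-1)}+O(q^6)\right].$$
Re-expanding in $\rho$, with $4q=\rho(1+\rho^2/4+17\rho^4/128+\dots)$, reproduces both values of $f_1$ used above. It also gives $f_2=0.1785$ for $E$. Including this term changes $b$ by $-0.001$.

*Omitted primaries.* Crossing symmetry tests their size. For real $z$, the retained fields give
$$\mathcal G\simeq a_E\mathcal F_{5/8}^2+\kappa\left[2T_0\mathcal F_2+T_0^2\mathcal F_2^2\left(\Lambda-8\ln2+4\ln16q\right)\right],$$
up to $O(q^2)$ in the last parentheses. At $z=0.99$, we have $q=0.2622$, $\mathcal F_{5/8}^2=8.165$ and $\mathcal F_2=20.52$. This gives $\mathcal G\simeq0.933$.

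The crossed channel is accurate at this point. It gives
$$\mathcal G\simeq\Big(\frac z{1-z}\Big)^{5/24}\left[1-C^2(1-z)^{5/48}\right]=0.921,$$
where $C=1.0220$ is the three-point connectivity constant [17].

The omitted fields thus contribute about $-0.012$, even this close to the edge of convergence. Suppose that all of this comes from the lowest one, a scalar of dimension $21/4$. For that field $\mathcal F_{21/8}^2\approx2.5\times10^3$ and $W_{21/8}\approx1.8\times10^2$, so $b$ would change by $0.005$. We take $0.01$ as the total uncertainty.
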